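\documentclass{scrartcl}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,enumitem,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}

\renewcommand{\phi}{\varphi}
\newcommand{\vek}[1]{\mathbf{#1}}
\newcommand{\mv}[1]{\llbracket #1\rrbracket}
\newcommand{\len}[1]{\lVert #1\rVert}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}
\title{An exponential separation of URC formulas from PC encodings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ku\v{c}era and Savick\'y proved that unit refutation complete (URC) formulas
can be exponentially smaller than equivalent propagation complete (PC)
formulas. They asked whether auxiliary variables close this gap, either for
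Horn formulas or for all URC formulas. We answer both parts of the question.
There are URC formulas of size polynomial in $n$ for which every PC encoding,
with arbitrary auxiliary variables, has size $2^{\Omega(n)}$. The bound is
unconditional and holds for every URC encoding that implements domain
consistency. In contrast, every Horn formula, and more generally every q-Horn
formula, has a PC encoding of polynomial size.
\end{abstract}

\section{Introduction}

The usefulness of a CNF encoding to a SAT solver depends on what unit
propagation can infer from it. In a unit refutation complete (URC)
formula~\cite{V94}, it recognizes every inconsistent partial assignment. In a
propagation complete (PC) formula~\cite{BM12}, it also finds every implied
literal.

Ku\v{c}era and Savick\'y~\cite{KS20} found Horn, and hence URC, formulas all of
whose equivalent PC formulas are exponentially larger. Their lower bound does
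not allow auxiliary variables, and their functions have PC encodings of linear
size. They asked whether every Horn formula, or even every URC formula, has a
PC encoding of polynomial size (Question~2 in the arXiv version). Such
encodings are known for decision diagrams~\cite{AGMES16}, for
DNNFs~\cite{KS19}, and for decomposable monotone circuits whose leaves are PC
encodings~\cite{KS21}.

The superpolynomial lower bounds for encodings in~\cite{BKNW09,GK14} come from
simulating unit propagation by a monotone circuit and showing that the function
has no small monotone consistency test. This cannot settle the question, since
a URC formula supplies such a test. A URC formula even has a small encoding that
propagates all implied literals on the input variables~\cite{BKNW09}. A lower
bound must therefore exploit partial assignments to the auxiliary variables of
an unknown encoding. In the terminology of Gwynne and Kullmann~\cite{GK14}, it
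must distinguish the absolute condition from the relative one.

We prove such a bound, which extends the separation of~\cite{KS20} from PC
formulas to PC encodings. We also show that Horn formulas cannot witness the
stronger separation: all q-Horn formulas have PC encodings of polynomial size.
For this class,~\cite{KS20} gives URC encodings.

Section~\ref{sec:basic} fixes the notation and Section~\ref{sec:results} states
the results. The separating formula is constructed in
Section~\ref{sec:formula}, and the lower bound is proven in
Sections~\ref{sec:sampling} to~\ref{sec:lb}. Section~\ref{sec:qhorn} contains
the encoding of q-Horn formulas. Section~\ref{sec:conclusion} lists open
questions.

\section{Basic Concepts}
\label{sec:basic}

\subsection{URC and PC Encodings}

The \emph{size} $|\phi|$ of a CNF formula is the number of its clauses and its
\emph{length} $\len{\phi}$ is the number of occurrences of literals. A set of
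literals stands for their conjunction, and it is a \emph{partial assignment} if
it contains no complementary pair. We write $\vdash_1$ for derivability by unit
propagation. A partial assignment is \emph{closed} if unit propagation derives
from it neither a new literal nor a contradiction.

\begin{definition}
A formula $\psi$ is \emph{URC} if $\psi\wedge\alpha\models\bot$ implies
$\psi\wedge\alpha\vdash_1\bot$ for all partial assignments $\alpha$. It is
\emph{PC} if for all partial assignments $\alpha$ and literals $e$,
\begin{equation}\label{eq:pc}
\psi\wedge\alpha\models e\quad\Longrightarrow\quad
\psi\wedge\alpha\vdash_1 e\ \text{ or }\ \psi\wedge\alpha\vdash_1\bot .
\end{equation}
\end{definition}

A formula $\psi(\vek x,\vek y)$ is an \emph{encoding} of $\phi(\vek x)$ if
$\phi\equiv\exists\vek y\,\psi$. The variables $\vek y$ are \emph{auxiliary}.
The encoding is URC or PC if it is so as a formula on all its variables. It
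\emph{implements domain consistency} if~\eqref{eq:pc} holds whenever $\alpha$
and $e$ use only variables from $\vek x$. A PC encoding is URC and implements
domain consistency.

\subsection{q-Horn Formulas}
\label{sub:qhorn}

Partition the variables into $\vek x_1$ and $\vek x_2$. A \emph{head} is the
empty clause $\bot$, a variable from $\vek x_1$, or a clause of one or two
literals on $\vek x_2$. A formula is \emph{q-Horn}~\cite{BCH90} if, for some
partition and after negating some variables, each of its clauses has the form
$x_1\wedge\dots\wedge x_k\to h$, where $k\ge0$, all $x_i\in\vek x_1$, and $h$
is a head. Horn formulas have this form with $\vek x_2=\emptyset$.

\subsection{Probabilistic Tools}

A \emph{$p$-sample} of a set contains each element independently with
probability $p$. Logarithms are binary, and $\KL$ denotes relative entropy.
Besides the inequalities of Chernoff and Pinsker, we use two standard facts.

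\emph{Janson's inequality}~\cite{JLR00}. Let $W_1,\dots,W_r$ be nonempty sets,
not necessarily distinct, and let $R$ be a $p$-sample. The probability that $R$
contains no $W_i$ is at most $\exp(-\mu^2/(2\bar\Delta))$, where
$\mu=\sum_ip^{|W_i|}$ and $\bar\Delta$ is the sum of $p^{|W_i\cup W_j|}$ over
the ordered pairs $(i,j)$ with $W_i\cap W_j\ne\emptyset$, including $i=j$.

\emph{Shearer's inequality}, in the form obtained from the chain rule for
relative entropy. If $\lambda$ is a product distribution and $M$ is a
$p$-sample of the coordinates, then the marginals of any distribution $\pi$
satisfy $\mathbb E_M\,\KL(\pi_M\|\lambda_M)\le p\,\KL(\pi\|\lambda)$.

\section{Results}
\label{sec:results}

\subsection{Separations}

\begin{theorem}\label{thm:main}
For every sufficiently large $n$, there is an explicit URC formula $\Phi_n$ of
length $n^{O(1)}$ such that every URC encoding of $\Phi_n$ that implements
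domain consistency has size $2^{\Omega(n)}$. In particular, every PC encoding
of $\Phi_n$ has size $2^{\Omega(n)}$.
\end{theorem}

The formula $\Phi_n$ is a small URC encoding of itself, and by~\cite{BKNW09} it
has a small encoding implementing domain consistency. Thus each of the two
properties is cheap, while having both is exponentially expensive.

There are also functions with small PC encodings and no small URC
formulas~\cite{KS20}. Hence the theorem completes the comparison of the four
languages considered in that paper.

\begin{corollary}
URC formulas and PC encodings are incomparable in succinctness. Both URC
encodings and encodings implementing domain consistency are strictly more
succinct than PC encodings.
\end{corollary}

\subsection{An Encoding for q-Horn Formulas}

\begin{theorem}\label{thm:qhorn}
Let $\phi(\vek x_1,\vek x_2)$ be a q-Horn formula, $n_1=|\vek x_1|+1$, and
$n_2=|\vek x_2|$. Then $\phi$ has a PC encoding of size
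$O\bigl(n_1(|\phi|+n_1^2+n_1n_2^2+n_2^3)\bigr)$, constructible in polynomial
time. In particular, a Horn formula on $n$ variables has a PC encoding of size
$O(n|\phi|+n^3)$.
\end{theorem}

\section{The Separating URC Formula}
\label{sec:formula}

The formula $\Phi_n$ consists of $N=n^{700}$ disjoint copies of a gadget,
together with variables that can impose any 2-CNF on designated variables of the
gadgets. We do not optimize the exponents. Throughout the proof of
Theorem~\ref{thm:main}, $n$ is sufficiently large.

\subsection{The Gadget}

For $i\in[n]$ and $c\in\{0,1\}$, a gadget has \emph{base variables}
$l,a_{ic},z_i$, \emph{labels} $b_{ic},d_{ic}$, and \emph{ports} $g_i,f_{ic}$.
Its core is a variant of the Horn formula used in~\cite{KS20},
\[
\beta=(\neg z_1\vee\dots\vee\neg z_n)\wedge\bigwedge_{i,c}(l\wedge a_{ic}\to z_i).
\]
A \emph{witness} is any of the $2^n$ sets $\{a_{1c_1},\dots,a_{nc_n}\}$.
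Together with $\beta$, every witness implies $\neg l$.

The following total assignments of the gadget are its \emph{states}. The
indices $i,i',i''$ are distinct, and the order of $i',i''$ does not matter.
\begin{center}
\begin{tabular}{lclll}
\toprule
state & $l$ & false among $a,z$ & true labels & true ports\\
\midrule
$P_i$ & 1 & $a_{i0},a_{i1},z_i$ & $b_{i0},b_{i1}$ & $g_i$\\
$Q_{ic}$ & 0 & $a_{ic},z_i$ & $b_{ic},d_{ic}$ & $g_i,f_{ic}$\\
$T_{ic}^{i'i''}$ & 0 & $z_i$ &
$b_{ic},d_{ic},b_{i'0},b_{i'1},b_{i''0},b_{i''1}$ & none\\
\bottomrule
\end{tabular}
\end{center}
All states satisfy $\beta$. We group them into \emph{tripods} of two kinds.
\begin{center}
\begin{tabular}{llll}
\toprule
kind & leaves & center & flags\\
\midrule
first & $Q_{i0},Q_{i1},P_{i'}$ & $P_i$ & $f_{i0},f_{i1},g_{i'}$\\
second & $Q_{ic},P_{i'},P_{i''}$ & $T_{ic}^{i'i''}$ & $f_{ic},g_{i'},g_{i''}$\\
\bottomrule
\end{tabular}
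\end{center}
Let $\Lambda(t)$ be the set of labels true in some leaf of a tripod $t$. The
tables give the following properties.
\begin{enumerate}[label=(t\arabic*)]
\item\label{t1} Every literal of the center belongs to some leaf. On the ports,
the center is the coordinatewise majority of the leaves.
\item\label{t2} Each leaf makes its own flag true and the other two false. The
center makes all three flags false.
\item\label{t3} The states whose true labels all lie in $\Lambda(t)$ are exactly
the four states of $t$.
\end{enumerate}
An assignment of the gadget is \emph{free} if it satisfies $\beta$, makes all
$f_{ic}$ false, and its set of true labels is contained in no $\Lambda(t)$.

\subsection{The Clauses}

For every clause $D$ of two literals on different ports, possibly of different
gadgets, introduce a variable $\mv D$. If $D$ has at most one literal, $\mv D$
denotes $D$ itself. The formula $\Phi_n$ has the following clauses, with
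tautologies omitted. The first two groups are the simulation of binary
resolution from~\cite{KS20}. The other groups are included for each gadget.
\begin{enumerate}[label=(c\arabic*)]
\item\label{c1} The three clauses expressing
$\mv{u\vee u'}\leftrightarrow(u\vee u')$.
\item\label{c2} $\mv D\wedge\mv{D'}\to\mv{D''}$, where $D''$ is a
nontautological resolvent of binary clauses $D,D'$ on ports.
\item\label{c3} The clauses of $\beta$.
\item\label{c4} $f_{ic}\to e$ for each literal $e\ne f_{ic}$ of $Q_{ic}$. If $e$
is on a port, also the unit clause $\mv{\neg f_{ic}\vee e}$.
\item\label{c5} The clause
\[
\bigvee_{\text{label }x\notin\Lambda(t)}x\ \vee\ \bigvee_{e\in X}\neg e\ \vee\ \mv D
\]
for every tripod $t$, set $X$ of at most four literals of the gadget, and clause
$D$ of at most two literals on its ports, such that all states of $t$ satisfying
$X$ satisfy $D$.
\end{enumerate}

The length of $\Phi_n$ is polynomial in $n$. Its models are exactly the
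assignments in which every gadget is in a state or is free and every $\mv D$
has the value of $D$. Indeed, these assignments satisfy all clauses
by~\ref{t3}. Conversely, if the true labels of a gadget lie in some
$\Lambda(t)$, then~\ref{c5} with empty $D$ forces one of the four states of $t$.
Otherwise \ref{c3} and~\ref{c4} force the gadget to be free.

\begin{proposition}\label{prop:urc}
$\Phi_n$ is a URC formula.
\end{proposition}

\begin{proof}
We extend an arbitrary closed partial assignment $\alpha$ to a model. The unit
and binary clauses $D$ on ports with $\mv D\in\alpha$ are closed under
resolution by~\ref{c1} and~\ref{c2}. Hence some assignment $\vek u$ of all ports
satisfies them. The values of the variables $\mv D$ induced by $\vek u$ agree
with $\alpha$, because $\neg\mv D\in\alpha$ implies that $\alpha$ falsifies $D$.
It remains to complete each gadget. Let $I$ be the set of its labels not
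falsified by $\alpha$.

Suppose that $I$ is contained in no $\Lambda(t)$. If $\vek u$ makes some
$f_{ic}$ true, then $Q_{ic}$ agrees with both $\alpha$ and $\vek u$
by~\ref{c4}. Otherwise set the unassigned labels to $1$ and the unassigned base
variables to $0$. Since $\beta$ is Horn, the result is free.

Suppose that $I\subseteq\Lambda(t)$. Let $B$ be the set of states of $t$ that
agree with $\alpha$ outside the ports. By~\ref{t1}, if $B$ contains all three
leaves, it contains the center. So the port vectors of $B$ are closed under
majority. Such a set is defined by the clauses of at most two literals that it
satisfies~\cite{S78}. Let $D$ be one of these clauses. Form $X\subseteq\alpha$
by choosing, for each state of $t$ outside $B$, a literal not on a port that is
false in this state. Then~\ref{c5} shows that $D$ is nonempty and
$\mv D\in\alpha$, so $\vek u$ satisfies $D$. Thus $\vek u$ agrees with a state
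in $B$.
\end{proof}

\section{Properties of Small URC Encodings}
\label{sec:sampling}

From now on, $\psi$ is a URC encoding of $\Phi_n$ of length $S\le2^{n-3}$. A set
$X$ of literals, possibly on auxiliary variables, is \emph{live} if
$\psi\wedge X$ is satisfiable, and \emph{dead} otherwise. We write
$X\Rightarrow_C Y$ for $\psi\wedge C\wedge X\models Y$.

The plan is as follows. A set of literals that excludes the center of a tripod
but allows its leaves imposes a ternary clause on the flags. In this section we
show that $\psi$ cannot impose many such clauses independently. On the other
hand, deriving $\neg l$ from all witnesses forces such a set to exist in each
gadget. The difficulty is that the sets for different gadgets may conflict, for
example if $\psi$ bounds the number of gadgets that use them.
Section~\ref{sec:positions} develops a way to remove these conflicts by fixing a
small fraction of the gadgets, and Section~\ref{sec:lb} applies it.

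\subsection{A Sampling Lemma}

The next lemma is the only place where we use that $\psi$ is URC. Its proof uses
the approximation method of Razborov~\cite{R85} with the robust sunflowers of
Rossman~\cite{R14}. As in~\cite{CGRSS25}, sunflowers of graphs are obtained from
sunflowers of their vertex sets.

\begin{lemma}\label{lem:sample}
Let $\gamma$ be a set of literals, let $U$ be a set of literals on distinct
ports, and let $R$ be a $p$-sample of $U$, where $0<p\le1$. If $\gamma\cup R$ is
live with probability at least $1/20$, then some model of $\psi\wedge\gamma$
falsifies at most $n^9/p^2$ literals of $U$.
\end{lemma}

\begin{proof}
Suppose not. Consider the function that accepts a graph $G$ on $U$ if
$\gamma\cup\{\mv{u\vee u'}\mid uu'\in G\}$ is dead. It is computed by at most
$S$ rounds of unit propagation, so, as in~\cite{BKNW09}, it has a monotone
circuit with at most $2^{3n}$ nodes. Put
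\[
\ell=2n,\qquad \varepsilon=2^{-4n}|U|^{-4\ell},\qquad
B=\frac{64\ell^2\ln(1/\varepsilon)}{p},\qquad q=\frac1{4(4\ell B)^2}.
\]
Since $|U|=n^{O(1)}$, we have $q=\Omega(p^2/(n^8\log^2n))$.

Let $G^+$ contain each edge independently with probability $q$. By the union
bound, with probability $1-o(1)$ it has no independent set of size
$\lfloor n^9/p^2\rfloor$, and then the circuit accepts it. Let $G^-$ consist of
all edges with an endpoint in $R$. The circuit rejects $G^-$ with probability at
least $1/20$.

A \emph{term} is a set of at most $2\ell$ edges. There are at most $|U|^{4\ell}$
terms. A family of terms accepts the graphs containing one of its members. A
family $\mathcal F$ is \emph{saturated} if it contains every term $F$ with
\begin{equation}\label{eq:sat}
\Pr[F\subseteq G^-\text{ and }\mathcal F\text{ rejects }G^-]\le\varepsilon .
\end{equation}

We claim that a saturated family has at most $(2kB)^{2k}$ minimal members with
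$k\ge1$ edges. Every such member is an injective image of one of at most
$(2k)^{2k}$ graphs without isolated vertices on a vertex set $[r]$, $r\le2k$. If
the claim fails, one of these graphs has more than $B^r$ such images. Fix one
injection for each image. Choose a largest $I\subseteq[r]$ such that more than
$B^{r-|I|}$ of the injections agree on $I$, and keep only those. Then
$s=r-|I|\ge1$, and prescribing $i$ further values leaves at most a fraction
$B^{-i}$ of the kept injections.

Call the images of $[r]\setminus I$ \emph{petals}. A given petal shares at least
$i$ vertices with at most a fraction $(s^2/B)^i$ of the petals. In Janson's
inequality we therefore have
\[
\bar\Delta/\mu^2\le\sum_{i\ge1}\bigl(s^2/(Bp)\bigr)^i\le2s^2/(Bp).
\]
So $R$ contains a petal except with probability
$\exp(-Bp/(4s^2))\le\varepsilon$. Let $F$ be the common image of the edges
inside $I$. If $F\subseteq G^-$ and $R$ contains a petal, then $G^-$ contains
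the corresponding member of $\mathcal F$. Thus $F\in\mathcal F$
by~\eqref{eq:sat}. But $F$ is a proper subset of a minimal member. This proves
the claim.

By the claim and the choice of $q$, the graph $G^+$ contains a minimal member
with $k$ edges with probability at most $4^{-k}$.

Now assign a family to each node of the circuit. Start from the single edge at
an input, from the union of the two families at a disjunction, and from the
pairwise unions of their members at a conjunction. Add terms
satisfying~\eqref{eq:sat} one at a time until the family is saturated. Then keep
only the minimal members with at most $\ell$ edges. Over the whole circuit, the
additions affect $G^-$ with probability at most
$2^{3n}|U|^{4\ell}\varepsilon=2^{-n}$, and the deletions affect $G^+$ with
probability at most $2^{3n}4^{-\ell}=2^{-n}$.

Hence the output family accepts $G^+$ with probability $1-o(1)$ and rejects
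$G^-$ with positive probability. By the latter, it does not contain the empty
term. So it accepts $G^+$ with probability at most $\sum_{k\ge1}4^{-k}=1/3$, a
contradiction.
\end{proof}

\subsection{Tripods with Dead Centers}

\begin{lemma}\label{lem:tripod}
Let $m_1=n^{28}$ and let $C$ be a set of literals. For each of $m_1$ distinct
gadgets $j$, let $t_j$ be a tripod in this gadget and $\Gamma_j$ a set of
literals such that $C\cup\Gamma_j$ together with the center of $t_j$ is dead.
Choose a leaf $s_j$ of each $t_j$ uniformly and independently. Then
$C\cup\bigcup_j(\Gamma_j\cup s_j)$ is live with probability less than $1/10$.
\end{lemma}

\begin{proof}
Let $\gamma$ consist of $C$, all $\Gamma_j$, and the negations of the labels
outside $\Lambda(t_j)$ in each gadget $j$. Let $U$ consist of the negations of
the $3m_1$ flags, and let $R$ be a $p$-sample of $U$ with $p=(100m_1)^{-1/3}$.
With probability at least $0.99$, $R$ omits the negation of some flag of each
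tripod. Choose such a flag uniformly, or any of the three if there is none, and
let $s_j$ be its leaf. By symmetry, the leaves are uniform and independent.
By~\ref{t2}, they satisfy $R$ with probability at least $0.99$.

If the statement fails, Lemma~\ref{lem:sample} thus gives a model of
$\psi\wedge\gamma$ with at most $n^9(100m_1)^{2/3}<m_1$ true flags. By~\ref{t2}
and~\ref{t3}, some gadget $j$ is at the center of $t_j$ in this model. This is a
contradiction.
\end{proof}

\section{Keeping the Gadgets Independent}
\label{sec:positions}

We use the parameters
\[
m_1=n^{28},\qquad J=n^{29},\qquad m_2=n^{40},\qquad p=n^{-140},\qquad
K=n^9/p^2 .
\]

\subsection{Positions}

A \emph{pattern} $y$ on a set $A$ of gadgets assigns to each $j\in A$ one of the
$2n$ states $Q_{ic}$ or a \emph{hole}. Its restriction $y_Z$ to $Z\subseteq A$
is also viewed as a set of literals, to which holes contribute nothing. Let
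$\lambda$ be the product distribution in which each coordinate is a hole with
probability $1/N$ and otherwise a uniformly chosen $Q_{ic}$. The
\emph{deficiency} of a distribution $\pi$ on patterns is
$\log\max_y\pi(y)/\lambda(y)$. It has the following properties.
\begin{enumerate}[label=(d\arabic*)]
\item\label{d1} Taking a marginal does not increase it. Conditioning on an event
of probability $\eta$ increases it by at most $\log(1/\eta)$.
\item\label{d2} Turning at most $k$ coordinates into holes, by any randomized
rule, increases it by at most $2k\log(N+1)$. Indeed, for a given result $y'$
there are at most $(N+1)^k$ choices of these coordinates. For each choice, the
possible originals have total $\lambda$-measure at most $N^k\lambda(y')$.
\item\label{d3} Fix $Z$, and reveal $y_Z$ together with another random variable
having at most $2^b$ values. Except with probability $2^{-n}$, the conditional
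distribution on $A\setminus Z$ has deficiency larger by at most $b+n$. Indeed,
the outcomes of probability below $2^{-b-n}\lambda(y_Z)$ have total probability
at most $2^{-n}$.
\end{enumerate}

\begin{definition}
A \emph{position} $(C,A,\pi,\sigma)$ consists of a set $C$ of literals, a set
$A$ of gadgets, a distribution $\pi$ on patterns on $A$, and an \emph{atom}
$\sigma_j=\Delta_j\cup P_{i(j)}$ for each $j\in A$. Here $\Delta_j$ is a set of
literals with
\begin{equation}\label{eq:atom}
Q_{i(j)0}\Rightarrow_C\Delta_j\qquad\text{and}\qquad
Q_{i(j)1}\Rightarrow_C\Delta_j ,
\end{equation}
and the states are those of gadget $j$.

A \emph{$(q,m)$-trial} is the random set
$C\cup y_Z\cup\sigma_{j_1}\cup\dots\cup\sigma_{j_m}$, where $y\sim\pi$, $Z$ is a
$q$-sample of $A$, and $j_1,\dots,j_m$ are uniform in $A$, all independently.
The position is \emph{$m$-weak} if a $(2p,m)$-trial is live with probability at
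least $1/2$. It is \emph{strong} if a $(2Jp,Jm_2)$-trial is live with
probability at least $0.9$.
\end{definition}

The three lemmas below assume that the given position satisfies
\begin{equation}\label{eq:budget}
|A|\ge N/2\qquad\text{and}\qquad\pi\text{ has deficiency at most }n^{352}.
\end{equation}
The first one shows that a trial can be supplemented by independent uniform
states $Q_{ic}$.

\begin{lemma}\label{lem:pad}
Let $\rho\le n^{321}/N$, let $M$ be a $\rho$-sample of $A$, and let $Z$ be a
$p$-sample of $A\setminus M$. Let $w$ assign independent uniform states $Q_{ic}$
to the gadgets. If the part of a $(2p,m)$-trial taken from $y$ is replaced by
$y_Z\cup w_M$, the probability of being live decreases by at most $o(1)$.
\end{lemma}

\begin{proof}
With $y_M$ in place of $w_M$ there is no decrease, since $Z\cup M$ is a sample
of density at most $2p$. Given $Z$, the set $M$ is a sample of $A\setminus Z$ of
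density at most $2\rho$. By the chain rule and Shearer's inequality, the
distribution of $y_M$ given $(Z,M,y_Z)$ has expected relative entropy at most
$2\rho n^{352}=o(1)$ with respect to $\lambda_M$. By Pinsker's inequality, we
may replace $y_M$ by an independent sample from $\lambda_M$ at a cost of $o(1)$.
This sample has a hole with probability at most $\rho$.
\end{proof}

\subsection{From Weak to Strong Positions}

\begin{lemma}\label{lem:grow}
Let $(C,A,\pi,\sigma)$ be $m$-weak, where $m\in\{m_1,m_2\}$. Then there is a
strong position $(C,A',\pi',\sigma)$ with $A'\subseteq A$,
$|A\setminus A'|\le3n^{10}N/m$, and deficiency larger by at most $n^{322}$.
\end{lemma}

\begin{proof}
We first find live sets containing many atoms. We then condition their
distribution so that these atoms become almost independent.

\emph{Step 1: many atoms at once.} Let $h=m/(2p^2)\le n^{320}$ and
$\theta=h/N$. Define $\rho\le n\theta$ by
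$(1-\theta p^2)\rho/n=\theta(1-p^2)$. Take $y,M,Z,w$ as in Lemma~\ref{lem:pad}.
Take an independent $\theta p^2$-sample $O$ of $A$, and delete its elements from
$M$ and $Z$. The expected size of $O$ is at most $m/2$, so up to an error $o(1)$
we can couple $O$ with a subset of $m$ independent uniform gadgets. Hence
\begin{equation}\label{eq:live}
C\cup y_Z\cup w_M\cup\bigcup_{j\in O}\sigma_j
\end{equation}
is live with probability at least $0.49$.

Let $H$ consist of $O$ and those $j\in M$ with
$w_j\in\{Q_{i(j)0},Q_{i(j)1}\}$, and let $M'=M\setminus H$. Then $H$ is a
$\theta$-sample of $A$ independent of $y$. With probability at least $1/4$, the
triple $(y,H,M')$ has all of the following properties: \eqref{eq:live} is live
with conditional probability at least $1/5$, $h/3\le|H|\le1.2\,\theta|A|$, and
$|H\cup M'|\le2nh$. Call this event $\mathcal E$ and fix such a triple.

Let $\gamma$ contain $C$ and, for each $j\in H$ with $i=i(j)$, the set
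$\Delta_j$ and the negations of all labels of gadget $j$ except
$b_{i0},b_{i1},d_{i0},d_{i1}$. These literals restrict the gadget to $Q_{i0}$,
$Q_{i1}$, and $P_i$. Let $U$ contain $\neg f_{i0}$ and $\neg f_{i1}$ for each
such gadget. In addition, let $U$ contain the port $f_{ic}$ of each gadget
$j\in A\setminus(H\cup M')$ with $y_j=Q_{ic}$.

Given a $p$-sample $R$ of $U$, put $j\in H$ in the state $P_i$ if both its
literals are in $R$. Otherwise choose uniformly among those of $Q_{i0},Q_{i1}$
that satisfy $R$. For $j\notin H$, include $y_j$ if its literal is in $R$. This
reproduces the conditional distribution of~\eqref{eq:live}, and
by~\eqref{eq:atom} the resulting set implies $\gamma\cup R$. So
Lemma~\ref{lem:sample} gives a model of $\psi\wedge\gamma$ that satisfies $U$
outside a set $E$ of at most $K$ gadgets.

Let $V=H\setminus E$, and let $y'$ be $y$ with $H\cup M'\cup E$ turned into
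holes. Then $V\ne\emptyset$ and
\begin{equation}\label{eq:big}
C\cup y'\cup\bigcup_{j\in V}\sigma_j\quad\text{is live.}
\end{equation}
We regard $(y',V)$ as a random pair conditioned on $\mathcal E$. By~\ref{d1}
and~\ref{d2}, the deficiency of $y'$ exceeds that of $y$ by $O(nh\log n)$.

\emph{Step 2: independence.} We use the conditioning argument known as
correlation rounding~\cite{RT12}. Let $k=10Jm_2$ and $L=n^{70}$, so that
$Lk\le K$. A \emph{batch} consists of a $2Jp$-sample of $A$, the restriction of
$y'$ to it, and $k$ independent uniform elements of $V$. Let $B_1,\dots,B_L$ be
batches and $v$ a uniform element of $V$, all independent given $(y',V)$.

The entropy of $v$ is at most $\log N$. So for some $s<L$ and
$W=(B_1,\dots,B_s)$, the conditional mutual information satisfies
$I(v;B_{s+1}\mid W)\le(\log N)/L$. Let $\nu_W$ be the distribution of $v$ given
$W$. Given $W$, each of the $k$ elements of $B_{s+1}$ has mutual information at
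most $(\log N)/L$ with the preceding part of the batch, and $k(\log N)/L=o(1)$.
Pinsker's inequality shows that the following holds with probability $1-o(1)$
over $W$.
\begin{enumerate}[label=(\roman*)]
\item\label{w1} Replacing the $k$ elements of $B_{s+1}$ by independent samples
from $\nu_W$ changes its conditional distribution by $o(1)$ in total variation.
\end{enumerate}
Let $Z^*$ be the union of the samples of $A$ in $W$. By Chernoff's inequality
and~\ref{d3}, the following also holds with probability $1-o(1)$.
\begin{enumerate}[label=(\roman*),start=2]
\item\label{w2} $|Z^*|\le4LJpN\le N/m$, and the distribution of $y'$ on
$A\setminus Z^*$ given $W$ has deficiency exceeding that of $\pi$ by at most
$n^{322}$.
\end{enumerate}

\emph{Step 3: few gadgets are lost.} Let
$Y_W=\{j\in A\setminus Z^*\mid\nu_W(j)<1/(4|A|)\}$. We claim that
$|Y_W|\le nK/\theta=2n^{10}N/m$ with probability $1-o(1)$.

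Suppose that $W$ violates this bound. By Markov's inequality, with conditional
probability at least $1/2$ we have $|V\cap Y_W|\le|V||Y_W|/(2|A|)$, and then
\begin{equation}\label{eq:deficit}
|H\cap Y_W|\le0.6\,\theta|Y_W|+K\le0.7\,\theta|Y_W| .
\end{equation}
To bound the probability of this, drop the conditioning on $\mathcal E$ at the
cost of a factor $4$. Fix $y$, the samples of $A$ in $W$, and the intersections
of $H$ and $M'$ with $Z^*$. Then $H\setminus Z^*$ is still a $\theta$-sample of
$A\setminus Z^*$. The value of $W$ is determined by $E$ and at most $Lk$
gadgets, so there are at most $(N+1)^{2K}$ possibilities for $Y_W$. Each fixed
set of size greater than $nK/\theta$ satisfies~\eqref{eq:deficit} with
probability at most $\exp(-nK/25)$. The union bound proves the claim.

Fix $W$ satisfying~\ref{w1},~\ref{w2}, and the bound on $|Y_W|$. Let
$A'=A\setminus(Z^*\cup Y_W)$ and let $\pi'$ be the distribution of $y'_{A'}$
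given $W$. The distribution $\nu_W$ is a mixture in which the uniform
distribution on $A'$ has weight at least $1/5$. So with probability $1-o(1)$,
$k$ samples from $\nu_W$ include $Jm_2$ independent uniform elements of $A'$.
By~\ref{w1}, a $(2Jp,Jm_2)$-trial of the new position can be coupled so that it
is contained in the set~\eqref{eq:big} with probability $1-o(1)$. Hence the new
position is strong.
\end{proof}

\subsection{A Dichotomy}

Random sets of literals are either jointly live, or a noticeable fraction of
them can be made individually dead at a much smaller cost.

\begin{lemma}\label{lem:dich}
Let $(C,A,\pi,\sigma)$ be a strong position with $|A|\ge0.6N$ and deficiency at
most $n^{352}-n$. Let $\mu$ be a distribution on sets of literals. At least one
of the following holds.
\begin{enumerate}[label=(\alph*)]
\item\label{a} The union of a $(2p,m_2)$-trial and $m_1$ independent samples
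from $\mu$ is live with probability at least $1/2$.
\item\label{b} There is a strong position $(C',A',\pi',\sigma)$ with
$C'\supseteq C$, $A'\subseteq A$, $|A\setminus A'|\le4n^{-30}N$, and deficiency
larger by at most $2n^{322}$, such that
$\Pr_{X\sim\mu}[C'\cup X\text{ is dead}]\ge1/(5m_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_{r,s}$ be the union of $r$ samples from $\mu$ and $s$ trials with
parameters $(2p,m_2)$. The trials share the pattern $y$, and all other choices
are independent. Let $F(r,s)$ be the probability that $C_{r,s}$ is live. It is
nonincreasing in both arguments, and $F(0,J)\ge0.9$. If~\ref{a} fails, then
$F(0,s)-F(m_1,s)\ge0.4$ for $1\le s\le J$.

By telescoping, there is $s$ with $1\le s<J$ and
\[
\sum_{r<m_1}\bigl(F(r,s)-F(r,s+1)\bigr)\le\frac{m_1}{J-1}\le0.01 .
\]
Hence there is $r<m_1$ with
\[
\bigl(F(r,s)-F(r+1,s)\bigr)-10\bigl(F(r,s)-F(r,s+1)\bigr)\ge0.3/m_1 .
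\]
Reveal the choices defining $C_{r,s}$, with $y$ revealed only on the union $Z^*$
of the $s$ samples of $A$. If $C_{r,s}$ is live, let $\delta$ be the conditional
probability that one more sample from $\mu$ makes it dead, and let $\eta$ be the
same probability for one more trial. Otherwise let $\delta=\eta=0$. The last
inequality says that $\mathbb E(\delta-10\eta)\ge0.3/m_1$. So
$\delta-10\eta\ge0.2/m_1$ with probability at least $0.1/m_1$.

By Chernoff's inequality and~\ref{d3}, one such outcome also has $|Z^*|\le4JpN$
and increases the deficiency by at most $n$. Let $C'$ be its value of $C_{r,s}$.
Then $\delta\ge1/(5m_1)$ and $\eta\le0.1$. The $m_2$ atoms of a trial avoid
$Z^*$ with probability $1-o(1)$. Thus $C'$, $A\setminus Z^*$, the conditional
distribution of $y$, and $\sigma$ form an $m_2$-weak position. Apply
Lemma~\ref{lem:grow} to it.
\end{proof}

\section{Lower Bound on the Size of a PC Encoding}
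\label{sec:lb}

Assume now that $\psi$ also implements domain consistency. We derive a
contradiction through a sequence of strong positions.

Initially $C=\emptyset$, $A$ contains all gadgets, $\pi$ is uniform on the
patterns without holes, and $\sigma_j=P_1$. The deficiency is at most $2$. A
trial is live unless one of its atoms lies in $Z$. This has probability at most
$2J^2pm_2=o(1)$, so the position is strong.

We shall use alternative~\ref{b} of Lemma~\ref{lem:dich} $O(n^{29})$ times, and
apply Lemma~\ref{lem:grow} directly at most $n+1$ times. Together these steps
remove $o(N)$ gadgets and add $O(n^{351})$ to the deficiency. One further step
removes at most $N/10$ gadgets. Hence the numerical assumptions of
Section~\ref{sec:positions} hold throughout. The set $C$ only grows, so every
implication $\Rightarrow_C$ remains valid once established.

\subsection{Simplifying the Derived Literals}

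A literal $e$ is \emph{relevant} to a gadget if it follows from $\psi$ and the
conjunction of all variables $a_{ic}$ of the gadget. In this case $\{\neg e\}$
together with the center of any tripod of the second kind is dead. An
\emph{obstacle} of the gadget is a pair $(e,t)$, where $e$ is relevant, $t$ is a
tripod of the second kind, and $C\cup\{\neg e\}\cup s$ is live for each leaf $s$
of $t$. A gadget has $2^{O(n)}$ obstacles.

While at least $N/10$ gadgets of $A$ have an obstacle, we apply
Lemma~\ref{lem:dich} with the following $\mu$. Choose uniformly such a gadget,
then one of its obstacles $(e,t)$, then a leaf $s$ of $t$, and output
$\{\neg e\}\cup s$. The gadgets in $m_1$ samples are distinct with probability
$1-o(1)$, so Lemma~\ref{lem:tripod} excludes~\ref{a}. We pass to the position
given by~\ref{b}.

Give a gadget with $k\ge1$ obstacles the weight $1+\ln k$, and a gadget without
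obstacles the weight $0$. Destroying a fraction $\delta$ of its obstacles lowers
the weight by at least $\delta$. The total weight of $A$ is $O(nN)$, and each
step lowers it by at least $N/(50m_1)$. So there are $O(n^{29})$ steps.

Then we delete from $A$ the gadgets that still have an obstacle. With
probability $1-o(1)$, at least $m_2$ of $Jm_2$ uniform gadgets are not deleted,
so the position is now $m_2$-weak. Lemma~\ref{lem:grow} makes it strong again.

\subsection{A Chain of Atoms}

\begin{lemma}\label{lem:chain}
In a gadget without obstacles, there are sets
$\sigma^\tau=\Delta^\tau\cup P_{i_\tau}$ for $0\le\tau\le r$, where $r\le2^n$,
such that $\sigma^0=P_1$, the set $\sigma^r$ is dead, and for $\tau\ge1$ we have
$i_\tau\ne i_{\tau-1}$ and
\begin{equation}\label{eq:chain}
\sigma^{\tau-1}\Rightarrow_C\Delta^\tau,\qquad
Q_{i_\tau0}\Rightarrow_C\Delta^\tau,\qquad
Q_{i_\tau1}\Rightarrow_C\Delta^\tau .
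\end{equation}
\end{lemma}

\begin{proof}
Call a literal $e$ \emph{common} if $P_i\Rightarrow_C e$ for all but at most two
indices $i$. Every $a_{ic}$ is common. If $e$ is relevant and not common, then
$Q_{ic}\Rightarrow_C e$ for all $i,c$. Otherwise $Q_{ic}$ and two states
$P_{i'},P_{i''}$ with $i',i''\ne i$ would give an obstacle.

A propagation step is specified by a clause of $\psi$ and the literal it
derives, so there are $S$ possible steps. For a step with the set of premises
$\Pi$, let $X(\Pi)=\{(i,c)\mid Q_{ic}\not\Rightarrow_C\Pi\}$. If the step is
used in a derivation from the witness $\{a_{1c_1},\dots,a_{nc_n}\}$, then
$X(\Pi)\subseteq\{(i,c_i)\mid i\in[n]\}$, because $Q_{ic}$ contains the witness
for $c\ne c_i$. A step with $|X(\Pi)|\ge n-2$ can thus be used for at most four
witnesses. Since $4S<2^n$, some witness uses only steps with $|X(\Pi)|\le n-3$.

This witness is live and implies $\neg l$. By domain consistency, unit
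propagation derives from it a sequence $e_1,\dots,e_k=\neg l$ with $k\le S$. All
these literals are relevant. Let $\Pi_s$ be the set of premises used to derive
$e_s$, and let $\Gamma_s$ consist of those of $e_1,\dots,e_{s-1}$ that are not
common.

Start the chain with $P_1$. For $s=1,\dots,k$, choose three distinct indices
$i,i',i''$ that do not occur in $X(\Pi_s)$, with $i$ different from the last
index used. Let $\Pi$ and $\Pi'$ be the sets of those $e\in\Pi_s$ with
$P_i\Rightarrow_C e$ and $P_{i'}\Rightarrow_C e$, respectively. Append
\[
\Gamma_s\cup P_i,\qquad(\Gamma_s\cup\Pi)\cup P_{i'},\qquad
(\Gamma_s\cup\Pi\cup\Pi')\cup P_{i''}.
\]
The six states $Q$ with indices $i,i',i''$ imply $\Gamma_s\cup\Pi_s$. Every
premise in $\Pi_s\setminus\Gamma_s$ is common, so it is implied by one of
$P_i,P_{i'},P_{i''}$. Therefore the third appended set implies $\Pi_s$, hence
$e_s$, and hence $\Gamma_{s+1}$. This proves~\eqref{eq:chain} for these sets.
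Finally, append the dead set $\{\neg l\}\cup P_i$, with $i$ different from the
last index used. It satisfies~\eqref{eq:chain} because $e_k=\neg l$.
\end{proof}

\subsection{Simultaneous Binary Search}

Fix a chain $(\sigma_j^\tau)_\tau$ for each $j\in A$. We maintain indices
$x_j<x_j'$ such that the position with atoms $\sigma_j=\sigma_j^{x_j}$ is strong
and $C\cup\sigma_j^{x_j'}$ is dead. Initially these are the two ends of the
chain. By~\eqref{eq:chain}, every member of a chain satisfies~\eqref{eq:atom}.

While $x_j'-x_j>1$ for some $j\in A$, let
$\tau_j=\lfloor(x_j+x_j')/2\rfloor$ for all $j\in A$. Apply
Lemma~\ref{lem:dich} to the distribution of $\sigma_j^{\tau_j}$ for a uniform
$j\in A$.

In case~\ref{a}, the position with atoms $\sigma_j^{\tau_j}$ is $m_1$-weak. Set
$x_j=\tau_j$ for all $j$ and apply Lemma~\ref{lem:grow}. This lowers every
positive value of $\lceil\log(x_j'-x_j)\rceil$, so it happens at most $n$ times.

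In case~\ref{b}, the set $C'\cup\sigma_j^{\tau_j}$ is dead for at least
$n^{-28}N/10$ gadgets. Since the new position is strong,
$C'\cup\sigma_j^{x_j}$ is dead for at most $N/m_2$ gadgets of $A'$, and only
$4n^{-30}N$ gadgets can have been removed. So for $\Omega(n^{-28}N)$ gadgets of
$A'$, we have $\tau_j>x_j$ and may set $x_j'=\tau_j$. The sum of
$\lceil\log(x_j'-x_j)\rceil$ over $A$ is initially at most $nN$, so this happens
$O(n^{29})$ times.

At the end, $x_j'=x_j+1$ for all $j\in A$. Write
$\sigma_j^{x_j+1}=\Gamma_j\cup P_{i'(j)}$. Let $t_j$ be the tripod of the first
kind with leaves $Q_{i'(j)0},Q_{i'(j)1},P_{i(j)}$. Its center $P_{i'(j)}$ is
dead together with $C\cup\Gamma_j$. By~\eqref{eq:chain}, each of $Q_{i'(j)0}$,
$Q_{i'(j)1}$, and $\sigma_j$ implies $\Gamma_j$.

Apply Lemma~\ref{lem:pad} with $m=m_1$ and $\rho=4nm_1/N$. With probability at
least $0.9-o(1)$, we obtain a live set that contains $C$, the atoms of $m_1$
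uniform gadgets, and the states $w_j$ of at least $m_1$ gadgets with
$w_j\in\{Q_{i'(j)0},Q_{i'(j)1}\}$. Make $m_1$ selections from it. Each time,
take the next atom with probability $1/3$, and otherwise a random unused gadget
of the latter type. Up to an error $o(1)$, this yields $m_1$ distinct uniform
gadgets with independent uniform leaves $s_j$ of their tripods $t_j$. So
$C\cup\bigcup_j(\Gamma_j\cup s_j)$ is live with probability at least
$0.9-o(1)$. For some choice of the gadgets, this contradicts
Lemma~\ref{lem:tripod}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The formula $\Phi_n$ is URC by Proposition~\ref{prop:urc}. We have shown that
every URC encoding $\psi$ of $\Phi_n$ implementing domain consistency has length
greater than $2^{n-3}$. A standard autarky argument turns this into a bound on
the size.

Suppose that a nonempty set $W$ of auxiliary variables of $\psi$ occurs in at
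most $|W|$ clauses, and take a minimal such set. By Hall's theorem, $W$ can be
matched perfectly to these clauses. Assign each variable of $W$ so that it
satisfies its clause. This deletes these clauses and leaves the others
unchanged. It preserves the encoded function and both propagation properties.
After repeating this, at most $|\psi|$ auxiliary variables remain. Hence
$2^{n-3}<|\psi|\,(|\psi|+n^{O(1)})$, and so $|\psi|=2^{\Omega(n)}$.
\end{proof}

\section{PC Encoding of a q-Horn Formula}
\label{sec:qhorn}

Let $\phi(\vek x_1,\vek x_2)$ have the form described in
Section~\ref{sub:qhorn}. The URC encoding in~\cite{KS20} introduces variables
for binary clauses on $\vek x_2$. We introduce variables for a larger class of
clauses, chosen so that unit propagation can find every implied member of the
same class.

A \emph{guard} is a variable from $\vek x_1$ or the constant $\top$. A
\emph{short clause} is $g\to h$, where $g$ is a guard and $h$ is a head. All
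unit clauses on $\vek x_1\cup\vek x_2$ are short. For a short clause $D$ with at
least two literals that is not a tautology, $\mv D$ is a new variable. Otherwise
$\mv D$ denotes the corresponding literal or constant. For example,
$\mv{x\to\bot}=\neg x$ and $\mv{x\to x}=1$.

The encoding $\psi$ has the following clauses for all guards $g$, heads
$h,h',h''$, and $x\in\vek x_1$. Constants are simplified and tautologies are
omitted.
\begin{enumerate}[label=(q\arabic*)]
\item\label{q1} $\neg\mv D\vee D$, and $\neg e\vee\mv D$ for all $e\in D$, for
every new variable $\mv D$.
\item\label{q2} $\mv{g\to x_1}\wedge\dots\wedge\mv{g\to x_k}\to\mv{g\to h}$ for
every clause $x_1\wedge\dots\wedge x_k\to h$ of $\phi$.
\item\label{q3} $\mv{g\to x}\wedge\mv{x\to h}\to\mv{g\to h}$ and
$\mv{\top\to h}\to\mv{g\to h}$.
\item\label{q4} $\mv{g\to h}\wedge\mv{g\to h'}\to\mv{g\to h''}$ if $h''$ is a
resolvent of $h$ and $h'$.
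\item\label{q5} $\mv{g\to h}\to\mv{g\to h'}$ if $h\subseteq h'$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:qhorn}]
Group~\ref{q1} defines the new variables. The other groups follow from these
definitions and $\phi$, and~\ref{q2} with $g=\top$ implies $\phi$. So $\psi$ is
an encoding of $\phi$. There are $n_1$ guards, $O(n_1+n_2^2)$ heads, and
$O(n_2^3)$ resolvable pairs of heads, which gives the bound on the size.

Let $\alpha$ be a closed partial assignment of $\psi$. We show that
$\psi\wedge\alpha$ is satisfiable and that $\alpha$ contains all implied
literals. Let $\chi$ be the conjunction of $\phi$ and the short clauses $D$ for
which $\mv D$ is true under $\alpha$. If $\neg\mv D\in\alpha$, then $\alpha$
falsifies all literals of $D$ by~\ref{q1}. Hence the models of
$\psi\wedge\alpha$ correspond exactly to the models of $\chi$.

Suppose that $\mv{g\to h}$ is not true under $\alpha$. We construct a model of
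$\chi$ that falsifies $g\to h$. Let $F$ be the set of heads $h'$ for which
$\mv{g\to h'}$ is true under $\alpha$. By~\ref{q5}, no subclause of $h$ is in
$F$. In particular, $\bot\notin F$. By~\ref{q4}, the members of $F$ on
$\vek x_2$ are closed under resolution. Since resolution derives all prime
implicates, these members have a satisfying assignment, and it can be chosen to
falsify $h$ if $h$ is a clause on $\vek x_2$. Extend it by making
$x\in\vek x_1$ true exactly when $x\in F$.

This assignment satisfies $g$ and all members of $F$, and it falsifies $h$.
Whenever it satisfies the body of a clause of $\chi$, the head of this clause is
in $F$ by~\ref{q2} or~\ref{q3}. So it is a model of $\chi$.

Taking $g=\top$ and $h=\bot$ shows that $\psi\wedge\alpha$ is satisfiable. In
general, the construction shows that every implied literal of the form $\mv D$
is in $\alpha$. This covers all literals on $\vek x_1\cup\vek x_2$ and all
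positive literals on the new variables. If $\neg\mv D$ is implied for a new
variable $\mv D$, then the negations of all literals of $D$ are implied. They
are therefore in $\alpha$, and $\neg\mv D\in\alpha$ by~\ref{q1}.
\end{proof}

\section{Conclusion and Further Research}
\label{sec:conclusion}

Auxiliary variables make propagation completeness available at polynomial cost
for Horn and q-Horn formulas, but not for URC formulas in general. In terms of
the length $s$ of the URC formula, Theorem~\ref{thm:main} gives a lower bound
$2^{s^{\varepsilon}}$ with a very small constant $\varepsilon>0$.

\begin{question}
How large can $\varepsilon$ be in a separation of URC formulas from PC
encodings?
\end{question}

We separated the relative and the absolute condition of~\cite{GK14} for the
propagation of literals. The proof needs consistent assignments that imply all
the derived literals, so it does not apply directly to refutations.

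\begin{question}
Does every encoding that implements domain consistency have an equivalent URC
encoding of polynomially related size?
\end{question}

\end{document}
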